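# Heegaard Floer homology and genus one Seifert surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-manifolds obtained by cutting a homology sphere along an embedded once-punctured torus and regluing by a mapping class $w$. If the torus is a fiber, these are the genus one open books with connected binding. For an arbitrary torus, we determine the asymptotic rank of their Heegaard Floer homology in terms of the two limiting slopes of $w$. The leading coefficient is positive at every pair of irrational slopes, unless the capped-off complement of the torus is a product up to connected sum. Outside that case, the rank grows exponentially in the length of any word with bounded exponents, even when the first homology stays trivial. This proves the Ozsváth–Szabó conjecture on $L$-space homology spheres for all sufficiently long regluings of this kind.

## 1. Introduction

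Let $\Sigma$ be a once-punctured torus and $\Gamma$ its mapping class group. Write $x,y$ for the right-handed Dehn twists about two dual curves. The element $h=(xy)^3$ is central, and $\delta=h^2$ is the boundary twist. An *alternating word* is a product of positive powers of $x$ and $y^{-1}$, and its maximal powers are its *syllables*. Every $w\in\Gamma$ can be written as
$$w=g\,h^jP\,g',\qquad g,g'\in\{1,xyx\},\quad j\in\mathbb Z,\quad P\text{ alternating}.\tag{1}$$
Fix one such expression for each $w$. We call $j$ the *twisting* of $w$, and the syllables and exponents of $w$ are those of $P$. Let $\|w\|$ be the sum of the absolute values of the entries of the matrix $\bar w\in SL_2(\mathbb Z)$.

Baldwin [B1] used a normal form of this kind to decide which open books $(\Sigma,w)$ are tight, and which pseudo-Anosov ones are $L$-spaces. As a consequence he verified, for manifolds containing a genus one fibered knot, the conjecture of Ozsváth and Szabó that every $L$-space homology sphere is a connected sum of Poincaré spheres. Here we remove the assumption that $\Sigma$ is a fiber.

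Let $Y$ be an integral homology sphere, and let $\Sigma\subset Y$ be any embedding, with boundary $K$. Let $Y_w$ be the result of cutting $Y$ along $\Sigma$ and regluing by $w$. Let $N$ be $0$-surgery on $K$, cut open along the capped-off torus. Its boundary consists of two tori $T_+$ and $T_-$. We name a slope on $T_+$ by a column vector $a$, and a slope on $T_-$ by a row vector $b$ that annihilates it. The corresponding Dehn filling is $N(a,b)$. Put
$$r(\,\cdot\,)=\dim_{\mathbb Z_2}\widehat{HF}(\,\cdot\,;\mathbb Z_2).$$

We will see that there is a unique continuous function $\beta(a,b)$ of two real vectors which is a seminorm in each variable and equals $r(N(a,b))$ whenever $N(a,b)$ is a rational homology sphere. If $\|w_n\|\to\infty$, then a subsequence of $\bar w_n/\|w_n\|$ converges to a rank one matrix $uv$. Here $u$ is a column and $v$ is a row, both of $\ell^1$-norm one. Our first theorem says that a long regluing behaves like a Dehn filling along these two slopes.

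**Theorem 1.1.** *Suppose that the number of syllables of $w_n$ tends to infinity and that $\bar w_n/\|w_n\|\to uv$. Then*
$$\liminf_{n\to\infty}\frac{r(Y_{w_n})}{\|w_n\|}\ \ge\ \beta(u,v).$$
*If the twisting of $w_n$ is $o(\|w_n\|)$, the limit exists and equals $\beta(u,v)$.*

If $K$ is fibered, then $N=T^2\times I$ and $\beta(u,v)=|vu|$. The rank is then governed by the trace of $w$, which can stay bounded while $\|w\|$ grows. At irrational slopes, this is essentially the only way for $\beta$ to vanish. Call $N$ *exceptional* if $N\cong(T^2\times I)\,\#\,Z$ for a closed manifold $Z$.

**Theorem 1.2.** *If $N$ is not exceptional, then $\beta(u,v)>0$ whenever the slopes $u$ and $v$ are both irrational.*

Together these give our main result.

**Theorem 1.3.** *Suppose that $N$ is not exceptional. This holds, for example, if $Y=S^3$ and $K$ is neither a trefoil nor the figure-eight knot. For every $E$ there is a constant $c>0$ such that*
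$$r(Y_w)\ \ge\ c\,\|w\|$$
*for all $w$ with exponents at most $E$ and arbitrary twisting. In particular, such a $Y_w$ is not an $L$-space homology sphere once $\|w\|>1/c$.*

Homology spheres do occur among these manifolds. Section 5 gives an infinite sequence of them, with exponentially growing rank, for every non-exceptional $\Sigma$ whose boundary has nontrivial Alexander polynomial.

The Ozsváth–Szabó conjecture is known for Seifert fibered [E1] and toroidal [E2, HRW1] homology spheres. The standard tools in the hyperbolic case need either large twisting or large surgery coefficients:

- Hedden and Mark [HM] bound the rank below by the fractional Dehn twist coefficient.
- The taut foliations of [R, LR, KR, MZ] arise by varying the slopes on a fixed link.

Theorem 1.3 needs neither. The twisting may be zero, and every exponent may be one. Exponential growth is known for the *knot* Floer homology of fibered knots, through fixed points of the monodromy [N2, GS], but those classes can cancel in the closed manifold. Theorem 1.2 is a Floer-theoretic counterpart of the instability of irrational slopes found by Massoni and Zung [MZ]. The inequality that drives Theorem 1.1 is of the kind Keating used for symplectic Dehn twists [K].

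These results fall well short of the full conjecture. They apply only to regluing along a surface of genus one, and the constant $c$ depends on $(Y,\Sigma)$ and $E$.

### 1.1. Organization

Section 2 fixes notation and constructs $\beta$. Section 3 proves Theorem 1.1 using surgery exact triangles and one relation in $\Gamma$. Section 4 proves Theorem 1.2 by computing Maslov gradings from each boundary component of $N$ in turn. Section 5 proves Theorem 1.3 and gives examples. The Appendix contains a genus estimate used in Section 4.

## 2. Regluing and Dehn filling

### 2.1. Notation and the mapping class group

We use the matrices
$$\bar x=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \bar y^{-1}=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad \bar h=-I.$$
Alternating words give exactly the non-negative matrices in $SL_2(\mathbb Z)$. Any matrix in $SL_2(\mathbb Z)$ becomes non-negative, up to sign, after multiplication by a quarter turn on neither, one or both sides. The kernel of $\Gamma\to SL_2(\mathbb Z)$ is generated by $\delta$. This proves (1). The relation $h=yx^2yx^2$ gives
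$$y^{-1}x^{-2}y^{-1}=h^{-1}x^2.\tag{2}$$

We write $|\cdot|$ for the $\ell^1$-norm of a vector, and $r(a,b)$ for $r(N(a,b))$. The letter $C$ denotes constants depending only on $(Y,\Sigma)$.

By Alexander duality, $H_1(N)\cong\mathbb Z^2$. The maps $i_\pm:H_1(T_\pm)\to H_1(N)$ are given by a Seifert matrix $V$ and its transpose. Let $D(a,b)$ be the determinant of the images of $a$ and $b$ in $H_1(N)$. This is a bilinear form, and $|D(a,b)|$ is the order of $H_1(N(a,b))$, with the value $0$ when that group is infinite.

**Lemma 2.1.** *The entries of $D$ have no common prime factor, and $\det D=\pm(\det V)^2$.*

**Proof.** The second statement is immediate. Expanding $1=\det(V-V^T)$ expresses $1$ as $2\det V$ plus an integer combination of the entries of $D$. A prime dividing every entry of $D$ would divide $\det V$, and hence $1$. ∎

### 2.2. Exact triangles and immersed curves

The surgery exact triangle [OS1] shows that among three Dehn fillings at mutual distance one, the rank of each is at most the sum of the other two. We also need a consequence of the pairing theorem of Hanselman, Rasmussen and Watson.

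To a manifold $M$ with torus boundary they associate a collection of immersed curves, with local systems, in the once-punctured boundary torus. Pull these curves tight. Each one becomes either a chain of straight *segments* from the puncture to itself, or a closed geodesic parallel to the rational longitude $\lambda_M$. We count such geodesics as segments too. List the homology classes $\sigma_1,\dots,\sigma_m$ of the segments, with multiplicities given by the local systems, and define the seminorm
$$\|s\|_M=\sum_i|s\cdot\sigma_i|.$$

**Theorem 2.2** ([HRW1]). *For every slope $s$ we have $r(M(s))\ge\|s\|_M$, with equality unless $s=\lambda_M$.*

**Lemma 2.3.** *The function $\beta$ described in the introduction exists. It is Lipschitz on pairs of unit vectors, and $\beta\ge|D|$. For primitive $a,b$:*

1. $r(a,b)\le C|a||b|$;
2. $r(a,b)\le\beta(a,b)+C|a|$ *whenever $|a|$ is sufficiently large.*

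**Proof.** A primitive vector off the coordinate axes is the sum of two Farey neighbors in its own quadrant. Statement 1 follows by induction from the exact triangle.

If $D(a,b)\ne0$, Theorem 2.2 gives
$$r(a,b)=\|b\|_{N(a)}=\|a\|_{N(b)}.$$
By statement 1, these two seminorms are bounded by $C|a||\cdot|$ and $C|b||\cdot|$ respectively. So $r(a,b)/|a||b|$ is uniformly Lipschitz in each of $a/|a|$ and $b/|b|$ separately, on the set where $D\neq0$.

This set is dense, since $D$ is not the zero form. Any two of its points $(a,b)$ and $(a',b')$ can be joined within it through $(a,b'')$ and $(a',b'')$, with $b''$ arbitrarily close in direction to $b$. The function therefore has a unique Lipschitz extension, and extending homogeneously defines $\beta$. It is a limit of seminorms in each variable. The inequality $\beta\ge|D|$ follows from $r\ge|H_1|$.

For statement 2, we may assume that $D(a,b)=0$ and that $b$ is off the axes. Since $|a|$ is large, $D(a,\cdot)$ is not identically zero. Write $b=b'+b''$ as above. Then $D(a,b')$ and $D(a,b'')$ are nonzero, so
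$$r(a,b)\le\beta(a,b')+\beta(a,b'').$$
The unit vectors along $b'$ and $b''$ are within $2/|b||b'|$ and $2/|b||b''|$ of the unit vector along $b$. The Lipschitz bound finishes the proof. ∎

Let $Y_w^0$ denote $0$-surgery on $K\subset Y_w$. Note that $Y^0_{\delta w}=Y^0_w$.

Our convention is that a curve $\gamma$ just below $\Sigma$ is glued to $w(\gamma)$ just above it. Given a factorization $w=w_1w_2$, place a curve $\gamma$ at the level between the two factors. Inserting powers of the twist about $\gamma$ amounts to surgery along the slopes $\mu+k\lambda$, where $\lambda$ is the surface framing.

Surgery along $\lambda$ itself compresses $\Sigma$ to a disk. It has the effect of attaching two-handles to the complement of $\Sigma$ along $w_1\gamma$ above and $w_2^{-1}\gamma$ below, and then capping off. The result is the filling of $N$ along these two curves, and $K$ is an unknot in it. The same surgery on $Y^0_w$ therefore gives that filling connected sum with $S^1\times S^2$. We obtain the following.

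**Lemma 2.4.** *Let $t$ be $x^{\pm1}$ or $y^{\pm1}$. Write $\bar w_1(\bar t-I)\bar w_2=ab$, with $a$ a primitive column and $b$ a primitive row. Then*
$$|r(Y_{w_1tw_2})-r(Y_{w_1w_2})|\le r(a,b),\qquad |r(Y^0_{w_1tw_2})-r(Y^0_{w_1w_2})|\le 2\,r(a,b).$$

## 3. Proof of Theorem 1.1

The factors $g$ and $g'$ in (1) only change the coordinates on $T_\pm$, and they preserve all norms. We therefore take $w=h^jP$. The norm is additive on non-negative matrices, and $\|ab\|=|a||b|$. We first bound the rank from above, and then use (2) to turn that bound into a lower bound.

**Lemma 3.1.** *$r(Y_w)\le C(\|w\|+|j|)$ and $r(Y_w^0)\le C\|w\|$.*

**Proof.** Build $h^j=(xy)^{3j}$ one letter at a time. The partial products have bounded matrices, so Lemma 2.4 gives $r(Y_{h^j})\le C(1+|j|)$. The manifold $Y^0_{h^j}$ depends only on the parity of $j$.

Now insert the letters of $P$ one at a time. Each insertion raises the norm by $|a||b|$. By Lemmas 2.3 and 2.4, it raises either rank by at most $C|a||b|$. ∎

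Suppose an alternating word $A$ has at least $k$ syllables. Then both columns of $\bar A$ have norm at least $k/2$. Since $\det\bar A=1$, the unit vectors in the cone spanned by these columns lie within $8/k^2$ of one another. The same holds for rows. Moreover, all four entries of $\bar A$ tend to infinity with $k$.

Consider a word $P=AQB$ in which $A$, $Q$ and $B$ each have at least $k$ syllables. Let $\beta_0$ be the value of $\beta$ at any pair of unit vectors in the column cone of $\bar A$ and the row cone of $\bar B$.

**Lemma 3.2.** *Given $\epsilon>0$, if $k$ is sufficiently large then*
$$r(Y_w)\le(\beta_0+\epsilon)\|w\|+C|j|,\qquad r(Y^0_w)\le2(\beta_0+\epsilon)\|w\|.$$

**Proof.** Start from $h^jAB$ and insert the letters of $Q$ one at a time. At every step, $a$ lies in the column cone of $\bar A$ and $b$ lies in the row cone of $\bar B$. Both have norm at least $k/2$. For large $k$, Lemma 2.3 gives
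$$r(a,b)\le(\beta_0+\epsilon/2)|a||b|.$$
The numbers $|a||b|$ sum to $\|P\|-\|AB\|$.

It remains to bound the starting term. If every entry of $\bar Q$ is at least $q$, then $\|AB\|\le\|P\|/q$. By Lemma 3.1, the starting term contributes at most $C\|P\|/q$, plus $C|j|$ in the case of $Y_w$. Since $q\to\infty$ with $k$, the lemma follows. ∎

**Lemma 3.3.** *Given $\epsilon>0$, suppose that $k$ is sufficiently large and that $Q$ has at least $2k+10$ syllables. Then $r(Y^0_w)\ge2(\beta_0-5\epsilon)\|w\|$.*

**Proof.** Choose a syllable $x^p$ of $Q$ with more than $k$ syllables of $Q$ on each side of it. Write
$$P=A'\,y^{-1}x^p\,y^{-1}B'.$$
The curve $\gamma$ along which this syllable twists determines the slopes
$$a=\bar A'\,(1,1)^T,\qquad b=(1,1)\,\bar B'.$$

We first arrange that $D(a,b)\ne0$. There are at least three choices of syllable. They give distinct slopes $a$, because each later one lies in the interior of a cone having the earlier one on its boundary.

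The curve named by $b$ is $\bar w^{-1}a$, so $D(a,b)$ is the value at $a$ of a quadratic form depending only on $\bar w$. If this form vanished identically, then $D$ would be a nonzero multiple of the intersection form composed with $\bar w$. That would determine $\bar w$ up to sign, which is excluded for large $k$. A nonzero binary quadratic form vanishes on at most two slopes, so one of our three choices works.

Let $M$ be the exterior of $\gamma$ in $Y^0_w$. Its fillings along $\mu+i\lambda$ are obtained by replacing the exponent $p$ with $i$. For $i=-2$, relation (2) identifies the filling with $Y^0_{w'}$, where
$$w'=h^{j-1}A'x^2B'.$$

The filling along $\lambda$ is $N(a,b)\#(S^1\times S^2)$, which has $b_1=1$. On the other hand, $b_1(M)\ge2$. Indeed, $M$ contains a parallel copy of the capped-off torus, which is closed and non-separating, as well as a surface with homologically nontrivial boundary. Filling along $\lambda_M$ preserves $b_1$, so $\lambda\ne\lambda_M$. Hence $\|\lambda\|_M=2\beta(a,b)$, and Theorem 2.2 gives
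$$2(p+2)\,\beta(a,b)\le\|\mu+p\lambda\|_M+\|\mu-2\lambda\|_M\le r(Y^0_w)+r(Y^0_{w'}).\tag{3}$$

Now compute
$$\bar y^{-1}\bar x^p\bar y^{-1}+\bar x^2=\begin{pmatrix}p+1&p\\p+2&p+1\end{pmatrix}+\begin{pmatrix}1&2\\0&1\end{pmatrix}=(p+2)\begin{pmatrix}1&1\\1&1\end{pmatrix}.$$
It follows that $\|w\|+\|w'\|=(p+2)|a||b|$. Comparing the two summands entry by entry also gives $\|w'\|\le2\|w\|$.

The word $A'x^2B'$ still begins with $A$ and ends with $B$, with at least $k$ syllables in between. So Lemma 3.2 applies to $w'$. For large $k$ we also have $\beta(a,b)\ge(\beta_0-\epsilon)|a||b|$. Substituting into (3),
$$r(Y_w^0)\ge2(\beta_0-\epsilon)(\|w\|+\|w'\|)-2(\beta_0+\epsilon)\|w'\|\ge2(\beta_0-5\epsilon)\|w\|.\qquad∎$$

**Proof of Theorem 1.1.** Let $M$ be the exterior of $K$ in $Y_w$, and let $\lambda=\lambda_M$ be the Seifert framing. The fillings of $M$ along $\mu+i\lambda$ are the manifolds $Y_{\delta^iw}$. By Theorem 2.2 and Lemma 3.1,
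$$\|\lambda\|_M=\lim_{i\to\infty}r(Y_{\delta^iw})/i\le C,$$
with $C$ independent of $w$. Hence $r(Y_{\delta w})\le r(Y_w)+C$. The exact triangle now gives
$$r(Y_w^0)\le r(Y_w)+r(Y_{\delta w})\le2\,r(Y_w)+C.\tag{4}$$

Fix $\epsilon$ and a correspondingly large $k$. Take $A$ and $B$ to be the first and last $k$ syllables of $w_n$. Up to sign, the columns and rows of $\bar w_n$ lie in the cones of $\bar A$ and $\bar B$. So for large $n$ we may take $\beta_0$ within $\epsilon$ of $\beta(u,v)$. Lemma 3.3 and (4) give the lower bound, whatever the twisting. Lemma 3.2 gives the upper bound when the twisting is $o(\|w_n\|)$. ∎

## 4. Proof of Theorem 1.2

### 4.1. Curves for knots in homology spheres

Let $M$ be the exterior of a knot in a homology sphere. Let $g$ be the genus of the knot and $\sum\alpha_it^i$ its symmetrized Alexander polynomial. Lift the tight curves to the plane $H_1(\partial M;\mathbb R)$ as in [HRW2]. The result is a collection $\mathcal C$ that is invariant under translation by $\lambda_M$.

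The lifts of the puncture are called *pegs*. We regard $\lambda_M$ as horizontal. Each peg has a *level* in $\mathbb Z+\frac12$, and changing position by a lattice vector changes the level by its intersection number with $\lambda_M$. We use four facts; see [HRW2, H1, H2].

**(F1)** The group $\widehat{HFK}$ in Alexander grading $i$ counts intersections of $\mathcal C$ with an arc joining pegs of levels $i\pm\frac12$. Since $\widehat{HFK}$ detects genus [OS2, N1], $\mathcal C$ reaches level $g-\frac12$.

**(F2)** Taking Euler characteristics in (F1), a path running downward to infinity from a peg of level $l$ meets $\mathcal C$ algebraically $\pm W(l)$ times, where $W(l)=\sum_{i<l}\alpha_i$. By symmetry, $W(l)+W(-l)=1$.

**(F3)** Every component of $\mathcal C$ contains a segment. The alternative is a component that only circles a single peg. The two basepoint actions $\Phi,\Psi$ on $\widehat{HFK}$ count arcs turning around one peg on the left and on the right. On such a component they would not commute, contrary to [S].

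**(F4)** For $s\ne\lambda_M$, a basis of $\widehat{HF}(M(s))$ is given by the intersections of $\mathcal C$ with the lifts of a line of slope $s$, modulo translation by $\lambda_M$. Two generators have the same $spin^c$ structure exactly when they can be placed on the same lift. Their Maslov gradings are compared as follows. After adding finitely many weighted *grading arrows* per period, $\mathcal C$ is connected. Join the two points by a path in $\mathcal C$, and close this path up along the line. The grading difference is $\pm2$ times the total winding number of the loop about the pegs, plus terms determined by its total rotation and by the weights of the arrows it uses.

### 4.2. Setting up

Suppose that $u,v$ are irrational, that $\beta(u,v)=0$, and that $N$ is not exceptional. We will derive a contradiction.

Since $\beta\ge|D|$, we have $D(u,v)=0$. A rational bilinear form of rank one vanishes only where one of its arguments is rational. Hence $D$ is nondegenerate, and $p=|\det V|$ is nonzero.

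In particular, both maps $i_\pm$ are injective. So $\partial N$ is incompressible, and no sphere separates $T_+$ from $T_-$. Removing a closed summand from $N$ divides $\beta$ by a positive constant. We may therefore assume that $N$ is irreducible and is not $T^2\times I$.

Call $a$ *admissible* if the linear form $D(a,\cdot)$ is primitive. Then $N(a)$ is the exterior of a knot in a homology sphere, and the core of the filling represents $\pm p$ times a generator of $H_1(N(a))$. By Lemma 2.1, admissibility excludes only one line modulo each prime dividing $p$. So admissible slopes are dense.

From now on $a$ is admissible and close in direction to $u$. Write $\mathcal C_a$ for the lifted curves of $N(a)$, and $\lambda_a$ for its longitude. As $a$ tends to $u$ in direction, $\lambda_a$ tends to $v$ in direction, and $|\lambda_a|\le C|a|$.

Fix a slope $s_0$ on $T_-$ for which $D(\cdot,s_0)$ is primitive. Give the plane $H_1(T_-;\mathbb R)$ a fixed Euclidean metric, and use two coordinates on it:

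- The *height* of a point is its signed distance from the horizontal line of level zero. Thus height is level divided by the Euclidean length of $\lambda_a$.
- The *horizontal position* of a point is obtained by projecting it to that line along the direction $s_0$.

The proof has four steps. We show that $\mathcal C_a$ consists of very long, nearly horizontal segments. We then find one of these at a definite height, and a lower one running beneath it. Finally we show that such a pair is incompatible with the Maslov grading of $\widehat{HF}(N(a,s_0))$.

### 4.3. Step 1: The segments are long

**Lemma 4.1.** *Let $s,s'$ be an integral basis with $v$ in the interior of the cone they span. If $a$ is sufficiently close in direction to $u$, then every segment of $\mathcal C_a$ lies, up to sign, in that cone.*

**Proof.** Define
$$e(a)=\beta(a,s)+\beta(a,s')-\beta(a,s-s').$$
The seminorm $\beta(u,\cdot)$ vanishes at $v$, so it is a multiple of $|v\cdot(\cdot)|$. The numbers $v\cdot s$ and $v\cdot s'$ have opposite signs. Hence $e(u)=0$.

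On the other hand,
$$e(a)=\|a\|_{N(s)}+\|a\|_{N(s')}-\|a\|_{N(s-s')}.$$
This is a finite signed sum of absolute values of integral linear forms in $a$. Near the irrational direction $u$ it is a single integral linear form. It vanishes at $u$, so it is identically zero near $u$.

Computing instead from the segments $\sigma$ of $\mathcal C_a$, we find
$$0=\sum_\sigma\big(|\sigma\cdot s|+|\sigma\cdot s'|-|\sigma\cdot(s-s')|\big).$$
Each term is non-negative. A term vanishes exactly when $\pm\sigma$ lies in the cone. ∎

Now take $s,s'$ to be consecutive convergents of $v$, far along its continued fraction. We conclude that as $a$ tends to $u$ in direction, the minimum length of a segment of $\mathcal C_a$ tends to infinity. The maximum angle between a segment and the horizontal tends to zero.

### 4.4. Step 2: A high segment

**Lemma 4.2.** *There is a $c>0$ such that the knot with exterior $N(a)$ has genus at least $c|a|$, for all $a$ sufficiently close in direction to $u$.*

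We prove this in the Appendix. By (F1) and (F3), it gives a constant $\eta>0$, independent of $a$, such that some segment of $\mathcal C_a$ contains a point of height at least $\eta$.

### 4.5. Step 3: Low segments

Let $\Delta_N$ be the two-variable Alexander polynomial of $N$, and let $R$ be its number of terms. The Dehn filling formula for torsion [T] says that, up to units,
$$\frac{\Delta_{N(a)}(t)}{1-t}=\frac{\pi(\Delta_N)}{1-t^p},$$
where $\pi$ is induced by $H_1(N)\to H_1(N(a))=\mathbb Z$. The power series on the left has coefficients $W(l)$. Therefore $W(l)=W(l-p)$ for all but at most $R$ levels $l$.

Divide the heights between $0$ and $\eta/4$ into $R+1$ intervals of length $\epsilon=\eta/(4R+4)$. For one of these intervals, neither it nor its negative contains any of the $R$ exceptional levels. So $W$ is $p$-periodic on both. By (F2), one of the two intervals contains a whole residue class of levels modulo $p$ on which $W\neq0$.

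Since $v$ is irrational, Kronecker's theorem gives a constant $G$ with the following property, for all $a$ close in direction to $u$:

> $(*)$ Every coordinate box of horizontal length $G$ and height $\epsilon$ contains a peg in each residue class of levels modulo $p$.

Thus every horizontal range of length $G$ contains a peg of height at most $\eta/4$ with $W\neq0$. The ray running downward from this peg in the direction of $s_0$ must meet $\mathcal C_a$. By (F3), we obtain the following.

**Lemma 4.3.** *In every horizontal range of length $G$, some segment of $\mathcal C_a$ has a point of height at most $\eta/4$.*

### 4.6. Step 4: Gradings

**Lemma 4.4.** *There is a constant $C_0$ such that, for all $a$ close in direction to $u$, any two Maslov gradings occurring in a single $spin^c$ summand of $\widehat{HF}(N(a,s_0))$ differ by at most $C_0$.*

**Proof.** Compute this group from the curves of the fixed manifold $N(s_0)$, paired with lines of slope $a$. These curves are periodic and lie in a strip of bounded width. The strip has rational slope and $u$ does not, so the lines cross it at an angle bounded away from zero.

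Two intersection points on one line are therefore a bounded distance apart. By periodicity, they are joined by a path of bounded length in the curves and their grading arrows. Every term in (F4) is then bounded. ∎

**Proof of Theorem 1.2.** The constants $\eta$, $G$ and $C_0$ do not depend on $a$. Choose $L$ large in terms of them. By Step 1, we can choose $a$ so that every segment of $\mathcal C_a$ has horizontal length at least $2L$, and changes height by at most $\eta/8$ over any horizontal distance $L$.

By Step 2, there is a subsegment $\tau_1$ of horizontal length $L$ whose height is everywhere at least $7\eta/8$. Apply Lemma 4.3 at the middle of its horizontal range. This gives a subsegment $\tau_2$ of horizontal length $L$ whose height is everywhere at most $3\eta/8$. The two horizontal ranges overlap in an interval of length at least $L/2-G$.

The lifts of a line of slope $s_0$ are boundedly spaced. Choose two of them, $\ell$ and $\ell'$, just inside the two ends of the overlap. The points
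$$z_i=\ell\cap\tau_i,\qquad z_i'=\ell'\cap\tau_i\qquad(i=1,2)$$
represent generators of $\widehat{HF}(N(a,s_0))$. The points $z_1,z_2$ share a $spin^c$ structure, and so do $z_1',z_2'$.

Take a loop as in (F4) for the pair $z_1,z_2$. Slide its two corners along $\tau_1$ and $\tau_2$ to obtain a loop for $z_1',z_2'$. The rotation and the weights do not change. The total winding number changes by the number $m$ of pegs in the quadrilateral bounded by $\ell,\tau_1,\ell',\tau_2$. Hence
$$\big|(\mathrm{gr}\,z_1-\mathrm{gr}\,z_2)-(\mathrm{gr}\,z_1'-\mathrm{gr}\,z_2')\big|=2m.$$

Lemma 4.4 now gives $m\le C_0$. But the quadrilateral contains a coordinate box of height $\eta/2$ and horizontal length $L/2-O(1)$. By $(*)$, we have $m\ge L/(2G)-O(1)$, where the error terms do not depend on $L$ or $a$. This is a contradiction for large $L$. ∎

## 5. $L$-spaces and genus one knots

**Proof of Theorem 1.3.** Suppose there is no such constant $c$. Then there are $w_n$ with exponents at most $E$ and $r(Y_{w_n})/\|w_n\|\to0$. Since $r\ge1$, the norms tend to infinity. The exponents are bounded, so the numbers of syllables tend to infinity as well.

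Pass to a subsequence along which $g$, $g'$, the parity of the twisting, and every initial and final subword stabilize. Then $\bar w_n/\|w_n\|\to uv$. The two limiting one-sided infinite words have infinitely many syllables, so $u$ and $v$ have infinite continued fractions and are irrational. Theorems 1.1 and 1.2 give
$$\liminf r(Y_{w_n})/\|w_n\|>0,$$
a contradiction. An $L$-space homology sphere has $r=1$, which proves the last assertion.

Finally, suppose that $Y=S^3$ and $N$ is exceptional. Then $0$-surgery on $K$ has a torus bundle as a summand, so $K$ is nontrivial. By Gabai [G], this surgery is irreducible, and $K$ is fibered of genus one. So $K$ is a trefoil or the figure-eight knot. ∎

We next exhibit homology spheres to which the theorems apply. They have trivial first homology, so the bound $r\ge|H_1|$ says nothing about them.

**Theorem 5.1.** *Suppose that $N$ is not exceptional and $\Delta_K\ne1$. Then there are $\Lambda>1$ and mapping classes $w_n$ such that every $Y_{w_n}$ is an integral homology sphere and $r(Y_{w_n})/\Lambda^{2n}$ converges to a positive number.*

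**Proof.** The hypothesis $\Delta_K\ne1$ means that $\det V\ne0$. Choose $\phi\in SL_2(\mathbb Z)$ congruent to $I$ modulo $\det V$, with an eigenvalue $\Lambda>1$. The matrices $g_\pm=i_\pm^{-1}\phi\, i_\pm$ are then integral.

Since $i_+-i_-$ is unimodular, $i_-i_+^{-1}$ is not a scalar. So we may choose $\phi$ such that $g_+$ and $g_-$ have different contracting directions. Let $w_n$ be a lift of $g_+^ng_-^{-n}$ with twisting $0$ or $1$. The group $H_1(Y_{w_n})$ is the cokernel of
$$i_+\bar w_n-i_-=\phi^n(i_+-i_-)g_-^{-n},$$
and so it vanishes.

By our choice of $\phi$, the matrices $\bar w_n/\Lambda^{2n}$ converge to a nonzero matrix of rank one. Its two slopes are eigendirections of $g_+$ and $g_-$, so they are irrational. In particular the number of syllables tends to infinity, since otherwise the first unbounded syllable would produce a rational limit. Now apply Theorems 1.1 and 1.2. ∎

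For instance, Theorem 5.1 applies to a genus one Seifert surface of the knot $5_2$.

**Remark 5.2.** Let $w$ be pseudo-Anosov with dilatation $\Lambda$, and suppose that $N$ is not exceptional. Theorems 1.1 and 1.2 show that $r(Y_{w^n})/\Lambda^n$ converges to a positive limit.

**Remark 5.3.** In the setting of Theorem 1.1, $|H_1(Y_{w_n})|/\|w_n\|$ tends to $|D(u,v)|$. So if infinitely many $Y_{w_n}$ are $L$-spaces, then $\beta(u,v)=|D(u,v)|$. When $K$ is fibered this equality holds for all $u,v$, in agreement with the $L$-spaces found in [B1] and the computations of [B2].

## 6. Appendix

**Proof of Lemma 4.2.** Among the minimal genus Seifert surfaces in $N(a)$, choose $S$ meeting the core of the filling in the fewest points. Call this number $m$. The core is homologically nontrivial, so $m\ge1$.

The surface $S'=S\cap N$ is incompressible. Otherwise a compression would lower either the genus or $m$. It is also boundary-incompressible, because $\partial N$ consists of tori and $S'$ is not a boundary-parallel annulus.

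Isotope $S'$ to meet the JSJ tori of $N$ minimally. Let $J$ be the JSJ piece containing $T_+$, and put $S_0=S'\cap J$. Every piece of $S'$ is essential and has non-positive Euler characteristic, so
$$-\chi(S')\ge-\chi(S_0).$$
The surface $S_0$ has $m$ boundary curves of slope $a$ on $T_+$. There are two cases.

*$J$ is hyperbolic.* The total length of these curves on a fixed embedded cusp torus is at most $6|\chi(S_0)|$, by [A].

*$J$ is Seifert fibered.* The manifold $N$ has two incompressible boundary tori and is not $T^2\times I$. So the base orbifold of $J$ has negative Euler characteristic, which is at most $-1/6$. Since $u$ is irrational, $a$ meets the fiber slope at least $c_1|a|$ times, for some fixed $c_1>0$. The components of $S_0$ meeting $T_+$ are therefore horizontal. They cover the base with total degree at least $c_1m|a|$.

In either case $-\chi(S_0)\ge c_2m|a|$ for a fixed $c_2>0$. Hence
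$$2g(S)-1=-\chi(S')-m\ge m\,(c_2|a|-1)\ge c_2|a|-1.$$
Since $|a|\to\infty$ as $a$ tends in direction to $u$, the lemma follows. ∎
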